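\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{bm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\XX}{\mathbb{X}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\XB}{\mathcal{X}}
\newcommand{\Fou}{\mathcal{F}}
\newcommand{\xx}{\bm{x}}
\newcommand{\ww}{\bm{w}}
\newcommand{\udf}{\bm{\varphi_u}}
\newcommand{\ldf}{\bm{\varphi_l}}
\newcommand{\emb}{\stackrel{\XB}{\hookrightarrow}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\Norm}[1]{\Bigl\lVert #1\Bigr\rVert}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Lorentz embeddings through basic sequences]{Basic sequences and Lorentz embeddings for quasi-greedy bases in superreflexive Banach spaces}
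\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{46B15, 46B20, 46A45, 41A65}
\keywords{superreflexive Banach space, almost greedy basis, quasi-greedy basis, Lorentz space}

\begin{abstract}
We give a short proof of the theorem of Ansorena, Bello and Wojtaszczyk that an almost greedy basis squeezes a superreflexive Banach space between two Lorentz sequence spaces with the same fundamental function and indices in $(1,\infty)$. Both embeddings come from a single decomposition of each finitely supported vector into a basic sequence with uniformly bounded basis constant. The decomposition does not require democracy, so it also answers a question of those authors about quasi-greedy bases.
\end{abstract}

\maketitle

\section{Introduction}\noindent
Let $\XX$ be an infinite-dimensional real or complex Banach space. A \emph{basis} of $\XX$ is here a semi-normalized sequence $\XB=(\xx_n)_{n=1}^\infty$ that has dense linear span $\langle\XB\rangle$ and admits biorthogonal functionals $(\xx_n^*)_{n=1}^\infty$ in $\XX^*$. It need not be a Schauder basis. For $f\in\XX$ and a finite set $A\subseteq\NN$ we write
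\[
\Fou(f)=(\xx_n^*(f))_{n=1}^\infty,\qquad S_A(f)=\sum_{n\in A}\xx_n^*(f)\,\xx_n.
\]
The basis is \emph{quasi-greedy} if there is a constant $C_0\ge1$ such that $\norm{S_A(f)}\le C_0\norm{f}$ whenever $A$ indexes $|A|$ coefficients of $f$ of largest modulus. It is \emph{democratic} if there is a constant $\Delta$ such that $\norm{\sum_{n\in B}\xx_n}\le\Delta\norm{\sum_{n\in A}\xx_n}$ whenever $|B|\le|A|<\infty$. The \emph{almost greedy} bases are exactly those with both properties (see \cite[Theorem 3.3]{DKKT} and \cite[Theorem 6.3]{AABW}), and the reader may take this as their definition. The \emph{upper} and \emph{lower super-democracy functions} of $\XB$ are
\[
\udf(m)=\sup_{|A|\le m,\ |\varepsilon_n|=1}\Norm{\sum_{n\in A}\varepsilon_n\,\xx_n},
\qquad
\ldf(m)=\inf_{|A|\ge m,\ |\varepsilon_n|=1}\Norm{\sum_{n\in A}\varepsilon_n\,\xx_n}.
\]

A \emph{weight} is a nonnegative sequence $\ww=(w_n)_{n=1}^\infty$ with $w_1>0$. Its \emph{primitive sequence} is given by $s_m=\sum_{n=1}^m w_n$, with $s_0=0$. For $1\le p<\infty$, the \emph{Lorentz space} $d_{1,p}(\ww)$ is the set of all $a\in c_0$ such that
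\[
\norm{a}_{1,p,\ww}:=\Bigl(\sum_{n=1}^\infty (a_n^*)^p\, s_n^{p-1}w_n\Bigr)^{1/p}<\infty,
\]
where $(a_n^*)_{n=1}^\infty$ is the nonincreasing rearrangement of $(|a_n|)_{n=1}^\infty$. For $p=\infty$ one uses $\sup_n a_n^*s_n$. The notation $d_{1,p}(\ww)\emb\XX$ means that $\sum_n a_n\,\xx_n$ converges for every $a\in d_{1,p}(\ww)$, with norm at most a constant times $\norm{a}_{1,p,\ww}$. The notation $\XX\emb d_{1,p}(\ww)$ means that $\Fou(f)\in d_{1,p}(\ww)$ for every $f\in\XX$, with $\norm{\Fou(f)}_{1,p,\ww}$ at most a constant times $\norm{f}$. Both statements make sense even if $\norm{\cdot}_{1,p,\ww}$ is not a quasi-norm. We denote by $\ww_u$ and $\ww_l$ the weights with primitive sequences $\udf$ and $\ldf$.

Wojtaszczyk \cite{Woj} showed that a quasi-greedy basis of a Hilbert space squeezes it between $\ell_{2,1}$ and $\ell_{2,\infty}$. Albiac and Ansorena \cite{AA} extended this to almost greedy bases of arbitrary Banach spaces, using $d_{1,1}(\ww_u)$ and $d_{1,\infty}(\ww_u)$. Ansorena, Bello and Wojtaszczyk then proved that superreflexivity improves both indices. Our aim is to give a simpler proof of their result.

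\begin{theorem}[{\cite[Theorem 1.1]{ABW}}]\label{thm:main}
If $\XB$ is an almost greedy basis of a superreflexive Banach space $\XX$, then there are $1<q<r<\infty$ such that
\[
d_{1,q}(\ww_u)\emb\XX\emb d_{1,r}(\ww_u).
\]
\end{theorem}

In \cite{ABW} the first embedding comes from a nonlinear version of an inequality of Gurari\u{\i} and Gurari\u{\i} \cite{GG}. The second is obtained by applying the first to the dual basis. That step needs the upper and lower regularity of $\udf$, the bidemocracy of $\XB$, the almost greediness of the dual basis, the equivalence of $\XB$ with its bidual basis, and a description of the dual of $d_{1,q}(\ww)$, which in turn rests on weighted Hardy inequalities.

We use none of these. Instead, we order the coefficients of $f\in\langle\XB\rangle$ by size and cut them into blocks by a simple stopping rule. The blocks form a basic sequence whose constant does not depend on $f$, and the $\ell_p$-norm of their norms is comparable to $\norm{\Fou(f)}_{1,p,\ww_u}$. The classical upper and lower estimates for basic sequences \cite{GG,James} then give both embeddings at once. Democracy is needed only to identify the weight, so the argument also yields the following.

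\begin{theorem}\label{thm:QG}
If $\XB$ is a quasi-greedy basis of a superreflexive Banach space $\XX$, then there are $1<q<r<\infty$ such that
\[
d_{1,q}(\ww_u)\emb\XX\emb d_{1,r}(\ww_l).
\]
\end{theorem}

The first of these embeddings is \cite[Theorem 4.1]{ABW}. The second answers \cite[Question 5.1]{ABW} affirmatively, and we have not found it in the literature.

Several ingredients are borrowed. Grouping coefficients by geometric levels is standard, and it is combined with uniform convexity in \cite{GW,AAGHR,ABW}. Stopping when a monotone quantity doubles is familiar from the discretization of weighted norms (see, e.g., \cite{GP}). The closest antecedent of our decomposition that we know is \cite[Lemma 2.5]{AAB}, which bounds the coordinate functionals of a sequence of constant-coefficient blocks. The new point is Proposition~\ref{prop:split}: suitably chosen blocks of an arbitrary finitely supported vector have uniformly bounded partial sum projections.

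The paper is organized as follows. Section~\ref{sect:GJ} contains the classical estimates for basic sequences, Section~\ref{sect:split} the decomposition, and Section~\ref{sect:emb} the proofs of both theorems. Section~\ref{sect:OP} records two questions. We prove the known auxiliary results as well, so that the only substantial theorem taken on trust is Enflo's renorming theorem. The symbols $\lesssim$ and $\approx$ denote inequalities up to constants independent of the vectors and sets involved.

\section{Norm estimates for finite basic sequences}\label{sect:GJ}\noindent
Given $M\ge1$, we call a finite sequence $(z_j)_{j=1}^N$ of nonzero vectors \emph{$M$-basic} if
\[
\Norm{\sum_{j=1}^m\lambda_jz_j}\le M\Norm{\sum_{j=1}^N\lambda_jz_j}
\]
for all $m\le N$ and all scalars $\lambda_j$. By Enflo's theorem \cite{Enflo}, combined with Asplund's averaging \cite{Asplund}, a superreflexive space $\XX$ has an equivalent norm for which both $\XX$ and $\XX^*$ are uniformly convex. From this we derive the theorem of Gurari\u{\i}--Gurari\u{\i} and James by the usual halving argument.

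\begin{theorem}[see \cite{GG,James}]\label{thm:GJ}
Let $\XX$ be superreflexive and let $M\ge1$. There are $1<q<r<\infty$ and $K<\infty$ such that every $M$-basic sequence $(z_j)_{j=1}^N$ in $\XX$ satisfies
\[
\frac1K\Bigl(\sum_{j=1}^N\norm{z_j}^r\Bigr)^{1/r}\le\Norm{\sum_{j=1}^Nz_j}\le K\Bigl(\sum_{j=1}^N\norm{z_j}^q\Bigr)^{1/q}.
\]
\end{theorem}

\begin{proof}
We may regard $\XX$ as a real space. Since renorming only changes $M$ and $K$, we may also assume that $\XX$ and $\XX^*$ are uniformly convex. Choose $\alpha<1$ with $2^\alpha\ge3/2$ such that, in both spaces,
\begin{equation}\label{eq:UC}
\norm{u},\norm{v}\le1\ \text{ and }\ \norm{u-v}\ge\frac1{2M}\quad\Longrightarrow\quad\norm{u+v}\le2^\alpha.
\end{equation}
Fix $1<q<1/\alpha$ and put $r=q/(q-1)$, so that $q<2<r$.

We claim that, for all $i\ge0$,
\begin{equation}\label{eq:halving}
\Norm{\sum_{j\in J}z_j}\le2^{i\alpha}\max_{j\in J}\norm{z_j}\quad\text{if } 1\le|J|\le2^i.
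\end{equation}
This is clear for $i=0$. For the inductive step, split $J$ into an initial and a final part, each with at most $2^{i-1}$ elements. Let $u$ and $v$ be the corresponding sums divided by $2^{(i-1)\alpha}\max_{j\in J}\norm{z_j}$. Then $\norm{u},\norm{v}\le1$ and $\norm{u}\le M\norm{u-v}$. If $\norm{u}\le1/2$, then $\norm{u+v}\le3/2$, and otherwise \eqref{eq:UC} applies. In both cases $\norm{u+v}\le2^\alpha$, which proves the claim.

Now normalize so that $\sum_j\norm{z_j}^q=1$. For each $i\ge0$, fewer than $2^{i+1}$ indices satisfy $2^{-i-1}<\norm{z_j}^q\le2^{-i}$. Hence \eqref{eq:halving} gives the upper estimate:
\[
\Norm{\sum_jz_j}\le K_0:=\sum_{i=0}^\infty2^{(i+1)\alpha-i/q}<\infty.
\]

For the lower estimate, let $\EE$ be the span of $(z_j)_{j=1}^N$, and let $(z_j^*)_{j=1}^N$ be the biorthogonal functionals in $\EE^*$. By the Hahn--Banach theorem, \eqref{eq:UC} passes from $\XX^*$ to $\EE^*$, so the upper estimate holds in $\EE^*$. The partial sum projections of $(z_j^*)$ are the adjoints of those of $(z_j)$, and $\norm{z_j^*}\norm{z_j}\le2M$. Thus the functionals $y_j=\norm{z_j}^rz_j^*$ form an $M$-basic sequence with $\norm{y_j}\le2M\norm{z_j}^{r-1}$, and
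\[
\sum_j\norm{z_j}^r=\Bigl(\sum_jy_j\Bigr)\Bigl(\sum_jz_j\Bigr)\le2MK_0\Bigl(\sum_j\norm{z_j}^r\Bigr)^{1/q}\Norm{\sum_jz_j}.
\]
The theorem follows with $K=2MK_0$.
\end{proof}

\section{Basic sequences induced by quasi-greedy bases}\label{sect:split}\noindent
In this section $\XB$ is a quasi-greedy basis of an arbitrary Banach space. For $A\subseteq\NN$ finite, $g\in\langle\XB\rangle$ and $t>0$, set
\[
\psi(A)=\max_{|b_n|\le1}\Norm{\sum_{n\in A}b_n\,\xx_n},\qquad A(g,t)=\{n\in\NN\colon|\xx_n^*(g)|>t\}.
\]
The set function $\psi$ is monotone and subadditive, and it vanishes only at $\emptyset$. Quasi-greediness will be used through the following standard lemma.

\begin{lemma}[cf.\ {\cite{Woj} and \cite[\S2]{DKKT}}]\label{lem:QG}
There is $C\ge1$ such that, for all $g\in\langle\XB\rangle$ and $t>0$,
\[
\norm{S_{A(g,t)}(g)}\le C\norm{g}\qquad\text{and}\qquad t\,\psi(A(g,t))\le C\norm{g}.
\]
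\end{lemma}

\begin{proof}
The first inequality holds with the constant $C_0$ by definition. Put $G=A(g,t)$ and $a_n=\xx_n^*(g)$. Comparing coefficients shows that
\[
h:=\sum_{n\in G}\frac{a_n}{|a_n|}\,\xx_n=\frac1tS_G(g)-\int_t^\infty S_{A(g,u)}(g)\,\frac{du}{u^2},
\]
so $t\norm{h}\le2C_0\norm{g}$. If $B\subseteq G$ and $\varepsilon>0$, then $B=A(h+\varepsilon S_B(h),1)$. Applying the first inequality and letting $\varepsilon\to0$ gives $\norm{S_B(h)}\le C_0\norm{h}$. By convexity, multiplying the coefficients of $h$ by numbers in $[0,1]$ produces a vector of norm at most $C_0\norm{h}$. Splitting general multipliers into the positive and negative parts of their real and imaginary parts, we get $\psi(G)\le4C_0\norm{h}$. So $C=8C_0^2$ works.
\end{proof}

In particular, $\norm{\xx_n^*}\le C/\norm{\xx_n}$ for all $n$, so $\Fou$ is bounded from $\XX$ into $c_0$. We now come to the decomposition. For $f\in\langle\XB\rangle$ put
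\[
c_k(f)=4^{-k}\psi(A(f,4^{-k})),\quad k\in\ZZ.
\]

\begin{proposition}\label{prop:split}
Every nonzero $f\in\langle\XB\rangle$ is the sum of a $9C$-basic sequence $(z_j)_{j=1}^N$ such that, for all $1\le p<\infty$,
\begin{equation}\label{eq:split}
\frac18\Bigl(\sum_{j=1}^N\norm{z_j}^p\Bigr)^{1/p}\le\Bigl(\sum_{k\in\ZZ}c_k(f)^p\Bigr)^{1/p}\le4C\Bigl(\sum_{j=1}^N\norm{z_j}^p\Bigr)^{1/p}.
\end{equation}
\end{proposition}

\begin{proof}
Write $c_k=c_k(f)$, $A_k=A(f,4^{-k})$ and $D_k=A_k\setminus A_{k-1}$, so that
\[
4^{-k}<|\xx_n^*(f)|\le4^{1-k},\quad n\in D_k.
\]
Call $k\in\ZZ$ a \emph{jump} if $\psi(A_k)>2\psi(A_{k-1})$. There are finitely many jumps $k_1<\dots<k_N$, and $k_1$ is the least $k$ with $A_k\ne\emptyset$. We cut $f$ at the jumps: with $k_{N+1}=\infty$, set
\[
I_j=\{k\in\ZZ\colon k_j\le k<k_{j+1}\},\qquad z_j=\sum_{k\in I_j}S_{D_k}(f).
\]
The vectors $z_j$ are nonzero and disjointly supported, and their sum is $f$.

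If $k$ is not a jump, then $c_k\le c_{k-1}/2$. Therefore
\begin{equation}\label{eq:upper}
\sum_{k\in I_j}c_k\le2c_{k_j}\qquad\text{and}\qquad\norm{z_j}\le\sum_{k\in I_j}4^{1-k}\psi(D_k)\le8c_{k_j}.
\end{equation}
At a jump, on the other hand, subadditivity gives $\psi(A_{k_j})\le2\psi(D_{k_j})$. Let $g=\sum_{j=1}^N\lambda_jz_j$ with arbitrary scalars. If $\lambda_j\ne0$, then $D_{k_j}\subseteq A(g,4^{-k_j}|\lambda_j|)$, so Lemma~\ref{lem:QG} yields
\begin{equation}\label{eq:lower}
|\lambda_j|\,c_{k_j}\le2\cdot4^{-k_j}|\lambda_j|\,\psi(D_{k_j})\le2C\norm{g}.
\end{equation}
Taking $g=z_j$ and using \eqref{eq:upper}, we obtain
\[
\frac18\norm{z_j}\le c_{k_j}\le\Bigl(\sum_{k\in I_j}c_k^p\Bigr)^{1/p}\le2c_{k_j}\le4C\norm{z_j}.
\]
Since $c_k=0$ for $k<k_1$, this proves \eqref{eq:split}.

It remains to bound the partial sums of $g$. Assume that $\norm{g}=1$, fix $1\le m<N$, and let $B=A_{k_{m+1}-1}$, which is the support of $z_1+\dots+z_m$. If $j>m$, then $B\subseteq A_{k_j}$. So, by \eqref{eq:lower}, every $n\in\supp(z_j)$ satisfies
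\[
|\xx_n^*(g)|\le4^{1-k_j}|\lambda_j|\le\frac{8C}{\psi(A_{k_j})}\le\frac{8C}{\psi(B)}=:t.
\]
Hence $G:=A(g,t)$ is contained in $B$. The coefficients of $g$ on $B\setminus G$ have modulus at most $t$, and so
\[
\Norm{\sum_{j=1}^m\lambda_jz_j}=\norm{S_B(g)}\le\norm{S_G(g)}+t\,\psi(B)\le9C.\qedhere
\]
\end{proof}

\section{Embeddings involving Lorentz sequence spaces}\label{sect:emb}\noindent
To interpret the middle term of \eqref{eq:split} we need only the usual expression of a Lorentz norm through the distribution function. It holds for every weight.

\begin{lemma}\label{lem:levels}
Let $\ww$ be a weight with primitive sequence $(s_m)$, and let $1\le p<\infty$. For $a\in c_{00}$ put $m_k=|\{n\colon|a_n|>4^{-k}\}|$. Then
\[
\sum_{k\in\ZZ}(4^{-k}s_{m_k})^p\approx\norm{a}_{1,p,\ww}^p,
\]
with constants depending only on $p$.
\end{lemma}

\begin{proof}
Since $n\le m_k$ if and only if $4^{-k}<a_n^*$, the left-hand side equals
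\[
\sum_{n=1}^\infty(s_n^p-s_{n-1}^p)\sum_{k\colon4^{-k}<a_n^*}4^{-kp}.
\]
The inner sum lies between $(a_n^*/4)^p$ and $2(a_n^*)^p$, and
\[
s_n^{p-1}w_n\le s_n^p-s_{n-1}^p\le p\,s_n^{p-1}w_n.\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:general}
Let $\XB$ be a quasi-greedy basis of a superreflexive Banach space $\XX$. There are $1<q<r<\infty$ such that the following hold for every weight $\ww$ with primitive sequence $(s_m)$.
\begin{enumerate}[label=(\roman*),leftmargin=*,widest=ii]
\item\label{it:up} If $\psi(A)\lesssim s_{|A|}$ for finite $A\subseteq\NN$, then $d_{1,q}(\ww)\emb\XX$.
\item\label{it:low} If $s_{|A|}\lesssim\psi(A)$ for finite $A\subseteq\NN$, then $\XX\emb d_{1,r}(\ww)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Take $q$ and $r$ from Theorem~\ref{thm:GJ} with $M=9C$. By Proposition~\ref{prop:split},
\[
\Bigl(\sum_{k\in\ZZ}c_k(f)^r\Bigr)^{1/r}\lesssim\norm{f}\lesssim\Bigl(\sum_{k\in\ZZ}c_k(f)^q\Bigr)^{1/q},\quad f\in\langle\XB\rangle.
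\]
By Lemma~\ref{lem:levels}, for $f\in\langle\XB\rangle$ we get $\norm{f}\lesssim\norm{\Fou(f)}_{1,q,\ww}$ in case \ref{it:up}, and $\norm{\Fou(f)}_{1,r,\ww}\lesssim\norm{f}$ in case \ref{it:low}. It remains to pass to the limit.

In case \ref{it:up}, let $a\in d_{1,q}(\ww)$, and let $a^{(i)}$ be $a$ with its first $i$ terms replaced by zeros. The nonincreasing rearrangements of the $a^{(i)}$ are dominated by $(a_n^*)$ and tend to zero. By dominated convergence,
\[
\sup_{l>i}\Norm{\sum_{n=i+1}^la_n\,\xx_n}\lesssim\norm{a^{(i)}}_{1,q,\ww}\xrightarrow[i\to\infty]{}0.
\]
So $\sum_na_n\,\xx_n$ converges, and its norm is $\lesssim\norm{a}_{1,q,\ww}$.

In case \ref{it:low}, let $f\in\XX$ and choose $f_i\in\langle\XB\rangle$ with $f_i\to f$. Then $\Fou(f_i)\to\Fou(f)$ in $c_0$, so the nonincreasing rearrangements converge termwise. By Fatou's lemma,
\[
\norm{\Fou(f)}_{1,r,\ww}\le\liminf_i\norm{\Fou(f_i)}_{1,r,\ww}\lesssim\norm{f}.\qedhere
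\]
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and \ref{thm:QG}]
By convexity, the maximum defining $\psi(A)$ is attained at unimodular coefficients. Hence
\[
\ldf(|A|)\le\psi(A)\le\udf(|A|)
\]
for every nonempty finite set $A$, and Theorem~\ref{thm:general} gives Theorem~\ref{thm:QG}.

Suppose that $\XB$ is also democratic. If $|B|\le|A|$, then Lemma~\ref{lem:QG} with $g=\sum_{n\in B}\xx_n$ and $t=1/2$ gives
\[
\psi(B)\le2C\Norm{\sum_{n\in B}\xx_n}\le2C\Delta\,\psi(A).
\]
Thus $\udf(|A|)\le2C\Delta\,\psi(A)$. Both parts of Theorem~\ref{thm:general} now apply to $\ww_u$, which proves Theorem~\ref{thm:main}.
\end{proof}

\section{Open problems}\label{sect:OP}\noindent
The indices produced above depend only on the space and on the constant $C_0$. Some dependence on the basis is unavoidable even in Hilbert spaces, as was deduced in \cite{ABW} from the examples in \cite{GW}. We have not tried to optimize it.

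\begin{question}
Given $C_0$, for which $q$ and $r$ does every quasi-greedy basis $\XB$ of $\ell_2$ with constant $C_0$ satisfy $\ell_{2,q}\emb\ell_2\emb\ell_{2,r}$?
\end{question}

Our proof dualizes only the finite-dimensional span of the blocks of one vector, and it does not show that the dual basis is quasi-greedy. In particular, it does not settle the following problem.

\begin{question}[{\cite[Question 5.2]{ABW}}]
For $1<p<\infty$, $p\ne2$, does every quasi-greedy basis of $\ell_p$ have a quasi-greedy dual basis?
\end{question}

\end{document}
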